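\documentclass[aps,amsmath,amssymb,twocolumn]{revtex4}
\usepackage{bm}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}

\title{Depletion of finite temperature Bose-Einstein Condensate dark matter by the cosmological expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bosonic dark matter at finite temperature is a mixture of a superfluid condensate and a cloud of thermal excitations. Its cosmological evolution has been modeled by two non-relativistic fluids, with a phenomenological rate that transfers particles from the cloud to the condensate. In the present paper we solve this problem for a self-interacting complex scalar field, at leading order in the coupling $\lambda$, with the complete relativistic excitation spectrum, and for all densities and temperatures of the superfluid phase. In equilibrium the transfer rate is fixed by the conservation laws. We write it as a sum of non-negative terms, and find that the transfer goes in the opposite direction: the superfluid fraction strictly decreases as the Universe expands. The decrease continues after the excitations decouple. The entropy per unit charge $\eta$ selects one of three equilibrium histories. For $\eta\leq 1.2838$ dark matter is always superfluid, for $1.2838<\eta<\eta_*\approx 4.56/\sqrt{\lambda}$ the superfluid evaporates at a single epoch, and for larger $\eta$ it never exists. The monotonicity extends to a class of more general self-interactions, and for non-relativistic polytropes it holds if and only if the polytropic exponent exceeds $5/3$. Sharp bounds on the thermal pressure, and on the thermal increase of the expansion rate, are also obtained.
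\end{abstract}

\maketitle

\section{Introduction}

The $\Lambda$CDM model accounts for the large scale observations with a pressureless dark component, whose microscopic nature is unknown \cite{Planck}. If this component consists of light bosons, its phase space density may be high enough for it to form a Bose-Einstein Condensate (BEC). A repulsive self-interaction then makes dark matter a superfluid, and can support cores in the galactic halos \cite{BoHa07,BeKh15,Rev}. At zero temperature the cosmology of such a condensate is well understood. For a complex scalar field with a quartic interaction, the rapidly oscillating condensate behaves first as radiation, and later as dust \cite{Li14,SuCh17}.

The finite temperature evolution was considered by Harko and Mocanu \cite{HaMo12}. They derived series expansions for the non-relativistic Hartree-Fock equations of state of the condensate and of the thermal cloud, and coupled the two fluids through a phenomenological rate, which feeds the condensate as the Universe cools. From the numerical solutions they concluded that the thermal excitations increase the expansion rate. The direction of the transfer is an assumption of that model. Moreover, its numerical examples have $k_BT/mc^2\sim10^{10}$, and thus call for a relativistic description.

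The static theory has been developed much further. Gapless non-relativistic equations of state were obtained in \cite{Sh19}, and the superfluid and normal densities of the relativistic field were computed in \cite{Al13,Al14}. The evolution at fixed charge and entropy is known in limiting regimes. From the high temperature expansion it follows that adiabatic cooling does not produce a condensate in the ultra-relativistic gas, and that it can destroy one \cite{HaWe82,BeDo91,Ar12}. In the non-relativistic ideal gas the temperature and the critical temperature fall at the same rate, so that the condensate fraction is constant \cite{FuMo06,Zh26}. Conditions for the presence of a dark matter condensate at early and at late times were derived in \cite{Ur09,AgDi16,Ha19}. To our knowledge, the direction of the transfer has not been established for the whole evolution, during which the excitations may be phonons, relativistic particles and antiparticles, or non-relativistic particles.

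In the present paper we determine this direction at all epochs. We use the one-loop free energy, with no expansion in the temperature, the mass or the density, and we derive the transfer rate instead of postulating it. Our main result is that the superfluid fraction is a strictly decreasing function of the scale factor, both in thermal equilibrium and after decoupling. As consequences we obtain a classification of the thermal histories, and analytic bounds on the expansion rate. These results are exact for the one-loop theory. Its accuracy as an approximation to the full field theory is estimated separately, by power counting.

The excitation spectrum and the normal density are presented in Section~\ref{s2}, and the equation of state in Section~\ref{s3}. The cosmological evolution is analyzed in Section~\ref{s4}. Section~\ref{s5} contains a discussion of the results and of their limitations. We use units with $\hbar=c=k_B=1$.

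\section{Relativistic Bose-Einstein condensate dark matter at finite temperature}\label{s2}

In this Section we recall the spectrum of the relativistic condensate \cite{Al13,Al14}, and we bring Landau's normal density \cite{La41,CaLa95} to a form suited to the cosmological problem.

\subsection{The condensate and its excitations}

We describe dark matter by the Lagrangian
\be
{\cal L}=\partial_\nu\phi^*\partial^\nu\phi-V(X),\qquad X=|\phi|^2 .
\ee
The case of main interest is the quartic potential
\be\label{quartic}
V=m^2X+\lambda X^2,\qquad m>0,\quad \lambda>0 .
\ee
Its non-relativistic limit is the Gross-Pitaevskii theory with scattering length $l_a=\lambda/8\pi m$. We keep $V$ general whenever possible, with $V'>0$ and $V''>0$.

The homogeneous condensate $\phi=\sqrt X e^{-i\mu t}$ has
\be
\mu^2=V'(X),\qquad n=2\mu X,
\ee
where $n$ is the density of the conserved charge. Its energy density and pressure are $\rho_0=\mu^2X+V$ and $p_0=\mu^2X-V$. By denoting $\delta=XV''(X)$, we obtain for the speed of sound
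\be\label{cs}
c_s^2=\frac{d\ln\mu}{d\ln n}=\frac{\delta}{\delta+2\mu^2}.
\ee
In the following $\mu$ and $\delta$ always denote these zero temperature functions of $n$. For the quartic potential
\be\label{bg}
\delta=\mu^2-m^2,\quad n=\frac{\mu\delta}{\lambda},\quad
\rho_0=\frac{\delta\left(3\mu^2+m^2\right)}{4\lambda}.
\ee

Let us give the condensate a small phase gradient $\vec A$, and linearize the field equation around $\sqrt Xe^{-i\mu t+i\vec A\cdot\vec r}$. To first order in $\vec A$ the dispersion relation is
\be\label{disp}
\left(\omega^2-k^2\right)\left(\omega^2-k^2-2\delta\right)=4\left(\mu\omega-\vec A\cdot\vec k\right)^2 .
\ee
For $\vec A=0$ we solve it for the momentum,
\be\label{k}
k_\pm^2=\omega^2-\delta\pm R,\qquad R=\sqrt{\delta^2+4\mu^2\omega^2}.
\ee
The $+$ branch is gapless, and it interpolates between phonons and particles. The $-$ branch, which describes antiparticles at high momentum, exists for $\omega^2\geq4\mu^2+2\delta$, that is, for
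\be\label{thr}
R\geq\delta+4\mu^2 .
\ee
Below this threshold we set $k_-=0$. Thus $k_+>k_-$ for all $\omega>0$. The densities of states are given by
\be\label{W}
W_\pm\equiv\omega\frac{dk_\pm^3}{d\omega}=3k_\pm\omega^2\frac{R\pm2\mu^2}{R},
\ee
and they satisfy $W_+>W_-\geq0$. We shall also need the bounds
\be\label{dom}
k_+^2\leq\omega^2+2\mu\omega,\qquad k_+^3-k_-^3\leq3Rk_+ ,
\ee
which follow from $R\leq\delta+2\mu\omega$ and $k_+^2-k_-^2\leq2R$.

\subsection{The normal and superfluid densities}

The charge current carried by an excitation is $\partial\omega/\partial\vec A$. Since $\omega^2-k^2-\delta=\mp R$, differentiation of Eq.~(\ref{disp}) at $\vec A=0$ gives
\be
\vec j_\pm=\pm\frac{2\mu\vec k}{R\pm2\mu^2}.
\ee
Consider isotropic occupation numbers $f_\pm$, regarded as functions of $\omega$. If the excitations drift through the superfluid with a small velocity $\vec v$, the occupation numbers become $f_\pm(\omega-\vec k\cdot\vec v)$. The resulting current, $n_n\vec v$, defines the normal density,
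\be
n_n=\frac13\sum_\pm\int\frac{d^3k}{(2\pi)^3}\,\vec j_\pm\cdot\vec k\left(-\frac{\partial f_\pm}{\partial\omega}\right).
\ee
With the use of Eq.~(\ref{W}) this becomes
\be\label{nn}
n_n=\frac{1}{6\pi^2}\sum_\pm\pm\int_0^\infty k^3y_\pm\left(-\frac{\partial f_\pm}{\partial k}\right)dk,
\ee
where on each branch
\be\label{y}
y=\frac{2\mu\omega}{R}=\sqrt{1-\frac{\delta^2}{R^2}} .
\ee
For $\delta=0$ we have $y=1$, and $n_n$ is the density of the thermal particles minus that of the antiparticles. We denote the normal fraction by $\nu=n_n/n$. The superfluid density is $n_s=(1-\nu)n$, and the superfluid phase is the region $\nu<1$.

\section{Equation of state of the condensate and of the thermal cloud}\label{s3}

\subsection{Thermodynamics of the excitations}

At one loop the free energy density at fixed charge density is
\be\label{F}
F(n,T)=\rho_0(n)+T\sum_\pm\int\frac{d^3k}{(2\pi)^3}\ln\left(1-e^{-\omega_\pm/T}\right).
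\ee
We have omitted the zero point energy, a temperature independent correction to $\rho_0$ of relative order $\lambda$. The dark matter energy density and pressure are $\rho_0+\rho_{th}$ and $p_0+p_{th}$, where
\bea
\rho_{th}&=&\sum_\pm\int\frac{d^3k}{(2\pi)^3}\,\omega_\pm f_\pm ,\label{rth}\\
p_{th}&=&\sum_\pm\int\frac{d^3k}{(2\pi)^3}\left(\frac k3\frac{\partial\omega_\pm}{\partial k}+n\frac{\partial\omega_\pm}{\partial n}\right)f_\pm .\label{pth}
\eea
Eqs.~(\ref{rth}) and (\ref{pth}) also apply to non-equilibrium isotropic distributions.

In equilibrium $f_\pm=1/(e^u-1)$, with $u=\omega/T$. After an integration by parts, the thermal term in Eq.~(\ref{F}) is $-(6\pi^2)^{-1}\int(k_+^3+k_-^3)(e^u-1)^{-1}d\omega$. Hence the entropy density $s=-\partial F/\partial T$ and the normal density are
\bea
s&=&\frac{1}{6\pi^2}\int_0^\infty w\left(k_+^3+k_-^3\right)du,\label{s}\\
n_n&=&\frac{1}{6\pi^2}\int_0^\infty wg\left(k_+^3-k_-^3\right)du.\label{nT}
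\eea
Here $k_\pm$ are evaluated at $\omega=uT$, and we have denoted
\be\label{g}
w=\frac{ue^u}{(e^u-1)^2},\quad g=\frac yu=\frac{2}{\sqrt{b^2+4u^2}},\quad b=\frac{\delta}{\mu T}.
\ee
The functions $k_\pm$, $y$ and $k_+^3-k_-^3$ grow with $\omega$. Therefore, at fixed $n$, both $s$ and $n_n$ increase strictly with $T$, from zero to infinity.

We note two limits. In both of them Eq.~(\ref{dom}) and $g\leq1/u$ allow us to use dominated convergence, and the integrals are given by $\int_0^\infty wu^jdu=\Gamma(j+2)\zeta(j+1)$. For $T/\mu\rightarrow\infty$, with $\delta\leq\mu^2$, we have $k_\pm\simeq\omega$ and $k_+^3-k_-^3\simeq3\omega R$, so that
\be\label{hot}
s\simeq\frac{4\pi^2}{45}T^3,\qquad n_n\simeq\frac{\mu T^2}{3}.
\ee
For $T/\mu\rightarrow0$ and $b\rightarrow0$ the $-$ branch is exponentially suppressed, $k_+^2\simeq2\mu Tu$, and $g\rightarrow1/u$. Thus
\be\label{eta0}
\frac{s}{n_n}\rightarrow\eta_0=\frac{5\zeta(5/2)}{2\zeta(3/2)}\approx1.2838 .
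\ee
These are the familiar ideal gas values.

\subsection{Range of validity of the equation of state}\label{valid}

For the quartic potential with $\lambda\ll1$, Eq.~(\ref{F}) gives the leading order of $s$ and $n_n$ in the entire superfluid phase, and not only at low temperature. This can be seen by power counting. Let $\epsilon=\delta/[T(T+\mu)]$ be the ratio of $\delta$ to the squared momentum of a typical free thermal particle. Eqs.~(\ref{dom}) and (\ref{nT}) give $n_n\lesssim\mu T(T+\mu)$, and therefore
\be\label{pc}
\epsilon\nu\lesssim\lambda .
\ee

For $\epsilon\gtrsim1$ the depletion is at most of order $\lambda$, and the next loop is suppressed by the same factor. For $\epsilon\lesssim1$ the thermal modes are almost free, and $\nu$ may be of order one. Eq.~(\ref{F}) then omits two effects. The first is the reduction of $\delta$ by a relative amount of order $\nu$. The dependence of $s$ and $n_n$ on $\delta$ is dominated by the modes with $k^2\lesssim\delta$, and is at most of relative order $\sqrt\epsilon$. By Eq.~(\ref{pc}) the error is of order $\nu\sqrt\epsilon\lesssim\sqrt\lambda$.

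The second effect is the thermal shift of the chemical potential at fixed $n$. For $T\lesssim\mu$ its relative size is at most of order $\lambda$. For $T\gg\mu$ the term of order $T^2$ in $F$ is $-m^2T^2/12$, which does not depend on $n$. The remaining shift is at most of relative order $\lambda T/\sqrt\delta$. This is again bounded by a multiple of $\sqrt\lambda$, since $\mu T^2/3\simeq n_n<\mu\delta/\lambda$.

The same estimates show that the superfluid fraction and the condensate fraction differ by terms of order $\sqrt\lambda$ at most. To this accuracy $n_s$ and $n_n$ are the densities of the condensate and of the thermal cloud considered in \cite{HaMo12}, and $\nu=1$ is the transition line.

\section{Cosmological evolution of the finite temperature BEC dark matter}\label{s4}

We consider a flat Friedmann-Robertson-Walker Universe, with scale factor $a$ and Hubble function $H=\dot a/a$. As in \cite{HaMo12}, dark matter is homogeneous, and it interacts with the other components only gravitationally. In particular $na^3$ is constant. We assume that $H$ is small compared to $\mu$ and to the frequencies of the populated modes. This excludes the very early stiff phase discussed in \cite{Li14}.

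\subsection{Redshift of the excitations}

The dispersion relation (\ref{k}) keeps its form when written in terms of $a\omega$, $ak$, $a\mu$ and $a^2\delta$. Thus the departure from scale invariance is described by the two exponents
\be
\alpha=\frac{d\ln(a\mu)}{d\ln a}=1-3c_s^2,\qquad
\beta=-\frac{d\ln(a^2\delta)}{d\ln a}.
\ee
We shall assume that
\be\label{C}
\alpha>0,\qquad 0\leq\beta\leq\frac{4\alpha\mu^2}{\delta}.
\ee
By Eq.~(\ref{cs}), $\alpha>0$ is equivalent to $\delta<\mu^2$. For the quartic potential the product $(a\mu)(a^2\delta)=\lambda na^3$ is constant, and hence
\be\label{ab}
\beta=\alpha=\frac{2m^2}{3\mu^2-m^2}\in(0,1).
\ee
Therefore the quartic theory satisfies Eq.~(\ref{C}) at all densities.

For a mode of fixed comoving momentum we define $h_\pm=-d\ln(a\omega_\pm)/d\ln a$. From Eq.~(\ref{k}) we find
\bea
\frac{\partial k_\pm^2}{\partial\ln\mu}&=&\pm\frac{R^2-\delta^2}{R},\qquad
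\frac{\partial k_\pm^2}{\partial\ln\delta}=-\frac{\delta(R\mp\delta)}{R},\nonumber\\
\frac{\partial k_\pm^2}{\partial\ln\omega}&=&\frac{(R^2-\delta^2)(R\pm2\mu^2)}{2\mu^2R}.
\eea
The condition that $ak$ is constant then gives
\be\label{h}
h_\pm=\frac{2\mu^2}{R\pm2\mu^2}\left(\pm\alpha+\frac{\beta\delta}{R\pm\delta}\right).
\ee
Under the conditions (\ref{C}) these functions have three properties.

(i) The function $h_+$ is positive, it decreases strictly to zero as $\omega$ increases, and $h_+<\alpha+\beta/2$. This is immediate from Eq.~(\ref{h}), since $R$ increases with $\omega$ starting from $R=\delta$.

(ii) On the second branch $-\alpha<h_-\leq0$. Indeed, Eq.~(\ref{thr}) gives $\beta\delta/(R-\delta)\leq\alpha$ and $R-2\mu^2>2\mu^2$.

(iii) At every $\omega>0$ we have $W_+h_++W_-h_->0$. By Eq.~(\ref{W}), this sum equals
\be
\frac{6\mu^2\omega^2}{R}\left[\alpha(k_+-k_-)+\frac{\beta\delta k_+}{R+\delta}+\frac{\beta\delta k_-}{R-\delta}\right].
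\ee

\subsection{Cosmological dynamics in thermal equilibrium}

If the collisions keep the cloud and the condensate in equilibrium, the entropy per unit charge $\eta=s/n$ is constant. This determines the temperature uniquely at each $a$. We write
\be
h_T=-\frac{d\ln(aT)}{d\ln a}.
\ee
At fixed $u$ the comoving frequency $a\omega=uaT$ decreases at the logarithmic rate $h_T$, while a decrease at the rate $h_\pm$ would keep $ak_\pm$ constant. Therefore
\be\label{Q}
\left.\frac{d(ak_\pm)^3}{d\ln a}\right|_u=a^3W_\pm\left(h_\pm-h_T\right).
\ee
The moving threshold of the $-$ branch gives no boundary terms in the integrals, because $k_-^3$ vanishes there together with its first derivative. With the use of Eqs.~(\ref{s}) and (\ref{Q}), the conservation of $sa^3$ becomes
\be\label{ent}
\int_0^\infty w\left[W_+(h_+-h_T)+W_-(h_--h_T)\right]du=0 .
\ee
Thus $h_T$ is a weighted average of $h_+$ and $h_-$. From (i)--(iii) it follows that
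\be\label{hT}
0<h_T<h_+|_{\omega=0}<\alpha+\frac\beta2 .
\ee
For the quartic potential this gives
\be
1<-\frac{d\ln T}{d\ln a}<\frac52 .
\ee
The lower value is approached for $\mu\gg m$, and the upper one for phonons in a non-relativistic condensate.

Since $b=(a^2\delta)/[(a\mu)(aT)]$, we also obtain
\be\label{b}
-\frac{d\ln b}{d\ln a}=\alpha+\beta-h_T>\frac\beta2\geq0 .
\ee
According to Eq.~(\ref{g}), at fixed $u$ we have $d\ln g/d\ln a=(\delta^2/R^2)(\alpha+\beta-h_T)$.

The charge balance of the two fluids can be written as
\be\label{two}
\dot n_n+3Hn_n=\Gamma_{ex},\qquad\dot n_s+3Hn_s=-\Gamma_{ex},
\ee
where the exchange rate $\Gamma_{ex}=n\dot\nu$ is obtained by differentiating $n_na^3$, with the help of Eqs.~(\ref{nT}) and (\ref{Q}). By (i) and Eq.~(\ref{hT}) there is a unique $u_*>0$ at which $h_+=h_T$. Let $g_*=g(u_*)$. By subtracting $g_*$ times the vanishing integral (\ref{ent}) we find
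\bea\label{main}
\Gamma_{ex}&=&\frac{H}{6\pi^2}\int_0^\infty w\Big[g\frac{\delta^2}{R^2}\left(\alpha+\beta-h_T\right)\left(k_+^3-k_-^3\right)\nonumber\\
&&+\,(g-g_*)\,W_+\left(h_+-h_T\right)\nonumber\\
&&+\,(g+g_*)\,W_-\left(h_T-h_-\right)\Big]du .
\eea
The first term in the bracket is positive by Eq.~(\ref{b}). The second is non-negative, because $g-g_*$ and $h_+-h_T$ both decrease with $u$ and vanish at $u_*$. The third is non-negative, because $h_-\leq0<h_T$. Hence
\be\label{mono}
\left.\frac{d\nu}{d\ln a}\right|_\eta>0 .
\ee
\emph{Under the conditions (\ref{C}), and in particular for the quartic potential with any $m$, $\lambda$ and $\eta>0$, the superfluid fraction of the one-loop theory strictly decreases during an isentropic expansion.} Eq.~(\ref{main}) contains no adjustable parameter, and it describes a flow from the superfluid to the thermal cloud.

Irreversible processes cannot reverse this conclusion. Suppose that dark matter is in equilibrium at $a_1$ and at $a_2>a_1$, with arbitrary collision rates and arbitrary departures from equilibrium in between. The second law gives $\eta_2\geq\eta_1$. At fixed $a$ the normal fraction increases with $\eta$, since both increase with $T$. Therefore
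\be\label{irr}
\nu(a_2,\eta_2)\geq\nu(a_2,\eta_1)>\nu(a_1,\eta_1).
\ee

The conditions (\ref{C}) also cover other interactions. The potential $V=m^2X+\kappa X^3$ gives at low density the three-body equation of state $p_0\propto n^3$ used in \cite{BeKh15}. In this case $\beta=4-6c_s^2$, and Eq.~(\ref{C}) holds for $c_s^2\leq(3-\sqrt3)/6\approx0.21$.

The condition $\beta\geq0$ cannot be removed. In the non-relativistic limit, $T/\mu\rightarrow0$ at fixed $b$, the $-$ branch drops out, $\alpha=1$, and $h_+=1+\beta\delta/(R+\delta)$. Then $h_T=1+\beta\langle\delta/(R+\delta)\rangle$, where the average is taken with the weight $wW_+$ and is smaller than $1/2$. We choose $u_*$ as the point where $\delta/(R+\delta)$ equals its average. For either sign of $\beta$, Eq.~(\ref{main}) is then $\beta$ times a positive quantity. A polytrope $p_0\propto n^\gamma$, $\gamma>1$, has $\delta\propto n^{\gamma-1}$ and $\beta=3\gamma-5$. Thus \emph{the expansion depletes a non-relativistic polytropic superfluid if and only if $\gamma>5/3$}. For $\gamma<5/3$ the superfluid fraction increases.

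\subsection{Cosmological dynamics after decoupling}

At weak coupling the collisions need not remain efficient. Let us assume that the excitations are in equilibrium until $a=a_d$, and that afterwards they stream freely, with constant comoving momenta and occupation numbers. We label each mode by its value of $u$ at $a_d$. Then $ak_\pm(u)$ is constant, and Eq.~(\ref{nn}) gives
\be\label{free}
n_na^3=\frac{1}{6\pi^2}\int_0^\infty\frac wu\left[(ak_+)^3y_+-(ak_-)^3y_-\right]du .
\ee
Two modes with the same label still have $k_+>k_-$, but their frequencies are now different. We denote the corresponding values of $R$ by $R_\pm$.

The function $y$ depends only on $\mu\omega/\delta$, which grows at the logarithmic rate $\alpha+\beta-h_\pm>0$. Hence the derivative of the bracket in Eq.~(\ref{free}) with respect to $\ln a$ is $a^3(Z_+-Z_-)$, where
\be
Z_\pm=k_\pm^3y_\pm\frac{\delta^2}{R_\pm^2}\left(\alpha+\beta-h_\pm\right).
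\ee
For the labels below the threshold of the $-$ branch we have $Z_+>0=Z_-$. For the other labels we introduce
\be
S(k)=\sqrt{4\mu^2k^2+(2\mu^2+\delta)^2},\qquad z_\pm=\frac{2\mu^2}{S(k_\pm)}<1 .
\ee
Eq.~(\ref{k}) is equivalent to $R_\pm\pm2\mu^2=S(k_\pm)$, so that $R_\pm=S(k_\pm)(1\mp z_\pm)$. Eq.~(\ref{h}) shows that $|h_\pm|\leq(\alpha+\beta)z_\pm$. Consequently
\bea
Z_+&\geq&(\alpha+\beta)\delta^2\frac{k_+^3}{S^2(k_+)}\,\frac{y_+}{1-z_+},\nonumber\\
Z_-&\leq&(\alpha+\beta)\delta^2\frac{k_-^3}{S^2(k_-)}\,\frac{y_-}{1+z_-}.
\eea
The last factor in the second line is smaller than one. At $a_d$ we have $R_+/\delta>5$ by Eq.~(\ref{thr}), and this ratio grows afterwards. Since $\mu^2>\delta$, it follows that
\be
z_+>\frac{2\delta}{R_++2\delta}>\frac{\delta}{R_+}>\frac{\delta^2}{R_+^2}\geq1-y_+ .
\ee
Thus the last factor in the first line is larger than one. Finally, $k^3/S^2(k)$ increases with $k$, and therefore $Z_+>Z_-$. \emph{Under the conditions (\ref{C}) the superfluid fraction continues to decrease strictly after decoupling, for any decoupling epoch, as long as it is positive.}

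For the quartic potential $\alpha+\beta-h_\pm>\beta/2$, and $\beta\rightarrow1$ at late times. Hence $y_\pm\rightarrow1$, and the relic normal fraction is
\be
\nu_\infty=\left.\frac{N_+-N_-}{n}\right|_{a=a_d},\qquad N_\pm=\int\frac{d^3k}{(2\pi)^3}f_\pm ,
\ee
provided that this number is smaller than one. If the cloud decouples as a phonon gas, then $\nu_\infty=45\zeta(3)\eta/2\pi^4\approx0.278\,\eta$.

\subsection{The three thermal histories}

In the rest of this Section we consider the quartic potential, and, unless stated otherwise, thermal equilibrium. For $a\rightarrow\infty$ we have $\alpha=\beta\rightarrow1$. Eq.~(\ref{b}) then gives $b\rightarrow0$, while $d\ln(\mu/T)/d\ln a=\alpha+h_T$ gives $T/\mu\rightarrow0$. From Eqs.~(\ref{eta0}) and (\ref{mono}) we obtain
\be\label{bound}
\nu(a)<\frac{\eta}{\eta_0},\qquad\lim_{a\rightarrow\infty}\nu(a)=\frac{\eta}{\eta_0}.
\ee
The non-relativistic ideal gas value $1-\eta/\eta_0$ is therefore the greatest lower bound of the superfluid fraction over the whole history, whenever it is non-negative.

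Let $\eta_{cr}(n)$ be the unique value of $\eta$ for which $\nu=1$. Since $\nu$ increases both with $\eta$ and with $a$, \emph{the critical entropy per unit charge $\eta_{cr}(n)$ is a strictly increasing function of the density}. Its limit for $n\rightarrow0$ is $\eta_0$. For $n\rightarrow\infty$ we have $\delta/\mu^2\rightarrow1$, and $\eta_{cr}$ tends to a finite value $\eta_*$, which depends only on $\lambda$. For small $\lambda$ the condition $n_n=n=\mu^3/\lambda$ requires $T\gg\mu$. Eq.~(\ref{hot}) then gives $\mu^2\simeq\lambda T^2/3$, and
\be
\eta_*\simeq\frac{4\sqrt3\,\pi^2}{15\sqrt\lambda}\approx\frac{4.56}{\sqrt\lambda}.
\ee
Consequently, exactly three isentropic histories are possible.

a) For $\eta\leq\eta_0$ dark matter is superfluid at all times, and its superfluid fraction decreases to $1-\eta/\eta_0$.

b) For $\eta_0<\eta<\eta_*$ dark matter is superfluid at early times. The superfluid disappears at the unique density $n_e$ for which $\eta_{cr}(n_e)=\eta$.

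c) For $\eta\geq\eta_*$ dark matter is never superfluid.

The normal phase is the region $\eta\geq\eta_{cr}(n)$. The expansion lowers $n$, and it cannot lower $\eta$. Hence a gas that is in equilibrium in the normal phase is also in the normal phase at any later time of equilibrium, whatever the intermediate collision rates.

As a check, for $1\ll\eta<\eta_*$ we can use Eq.~(\ref{hot}) at the transition. The conditions $\delta=\lambda T^2/3$ and $\eta=4\pi^2T/15\mu$ give the evaporation temperature
\be
\frac{m^2}{T_e^2}\simeq\frac{16\pi^4}{225\eta^2}-\frac\lambda3 .
\ee
This is the known high temperature result; see Eq.~(72) of \cite{Ar12} at zero disorder.

\subsection{Evolution of the Universe with BEC dark matter, dark energy and radiation}

In the presence of baryons, radiation and a cosmological constant, the Friedmann equation is
\be\label{Fr}
H^2=\frac{8\pi G}{3}\left(\rho_b+\rho_{rad}+\rho_0+\rho_{th}\right)+\frac\Lambda3 .
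\ee
The evolution reduces to quadratures, with $\mu$ as a parameter. If $N=na^3$, then
\be
a^3=\frac{\lambda N}{\mu(\mu^2-m^2)},\qquad dt=-\frac{d\mu}{3c_s^2\mu H},
\ee
and $T$ is the unique root of $s=\eta n$.

Eq.~(\ref{pth}) can be written as
\be
p_{th}=\frac13\sum_\pm\int\frac{d^3k}{(2\pi)^3}\left(1+h_\pm\right)\omega_\pm f_\pm .
\ee
Properties (i) and (ii), together with Eq.~(\ref{ab}), give $0<p_{th}/\rho_{th}<5/6$ for arbitrary occupation numbers, and thus for arbitrary collision rates. In equilibrium $f_+=f_-$ at equal frequency, and property (iii) improves this to
\be\label{wth}
\frac13<\frac{p_{th}}{\rho_{th}}<\frac56 .
\ee
The two values are approached for $\mu\gg m$ and for non-relativistic phonons, respectively. In particular, the thermal energy always redshifts faster than radiation.

We now bound its magnitude. Because $h_T>0$, the ratio $s/T^3$ increases along every isentrope, and so it exceeds its limit at $\delta=\mu^2$. In this limit we set $\mu=1$ and $\xi=\omega^2$, so that $k_\pm^2=\xi-1\pm\sqrt{1+4\xi}$. For $\xi\leq6$ we have $k_-=0$ and
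\be
\frac{k_+^2}{\omega^2}=1+\frac{4}{1+\sqrt{1+4\xi}}\geq\frac53>2^{2/3}.
\ee
For $\xi>6$ the inequality $(1-x)^{3/2}\geq1-3x/2+3x^2/8$, with $x=6/\xi$, gives
\bea
\left(k_+^3+k_-^3\right)^2&=&2\xi^3+18\xi^2-12\xi-8+2\left(\xi^2-6\xi\right)^{3/2}\nonumber\\
&\geq&4\xi^3+15\xi-8>4\xi^3 .
\eea
In both cases $k_+^3+k_-^3>2\omega^3$. By Eq.~(\ref{s}), $s>4\pi^2T^3/45$ at all densities and temperatures. Integrating $d\rho_{th}=Tds$ at fixed $n$, we obtain
\be\label{H}
0<H^2-H_{T=0}^2<2\pi G\left(\frac{45}{4\pi^2}\right)^{1/3}\frac{(\eta N)^{4/3}}{a^4},
\ee
where $H_{T=0}(a)$ is the Hubble function of the zero temperature model with the same charge $N$. The upper bound is approached for $T\gg\mu$, and so its constant cannot be improved uniformly in $\lambda$.

Eq.~(\ref{H}) proves, and quantifies, the increase of the expansion rate reported in \cite{HaMo12}, when the models are compared at equal $a$ and equal charge. The normalization matters. Since the total pressure is positive, $(\rho_0+\rho_{th})a^3$ decreases, and the expansion is slower than that of a dust model with the same initial energy density.

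If $T\gg\mu$ during nucleosynthesis, the cloud acts as dark radiation \cite{Ur09,AgDi16}. With the present values $mn=1.26$ keV/cm$^3$ \cite{Planck} and $s_\gamma=1479$ cm$^{-3}$ for the photon entropy density, it contributes
\be
\Delta N_{\rm eff}=\frac87\left(\frac{11\eta n}{4s_\gamma}\right)^{4/3}\approx3.6\left(\frac{\eta\;{\rm eV}}{m}\right)^{4/3}.
\ee
A limit $\Delta N_{\rm eff}<0.3$ then implies $\eta<0.16\,(m/{\rm eV})$. By Eq.~(\ref{bound}), this single early constraint gives $\nu<0.13\,(m/{\rm eV})$ at every epoch of an isentropic history.

\section{Discussion and final remarks}\label{s5}

We have obtained the cosmological evolution of a finite temperature, self-interacting Bose-Einstein condensate, from the relativistic era to the dust era, without a phenomenological transfer rate. The ultra-relativistic and the non-relativistic ideal gas results are limits of a single monotonic evolution. Although the dark matter cools, the expansion lowers its critical entropy per unit charge, while its actual entropy per unit charge cannot decrease. Charge therefore flows from the superfluid to the thermal cloud, contrary to the assumption made in \cite{HaMo12}. This is true in equilibrium, during the subsequent free streaming, and between any two moments of equilibrium. At intermediate collision rates we have shown only the last statement, Eq.~(\ref{irr}), and not the monotonicity at each instant.

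The strict inequalities are properties of the one-loop theory. For the full quartic theory they hold up to the corrections estimated in Section~\ref{valid}, which vanish with $\lambda$. These corrections may dominate the derivative of $\nu$ in the eras in which the leading order is almost constant. For example, for $\mu\gg m$ the running of $\lambda$ increases $\eta_*$ by a relative amount of order $\lambda$ per e-fold, which matters for a gas whose entropy is correspondingly close to $\eta_*$. The critical fluctuations in the narrow region around $\nu=1$ are also outside our treatment.

The results restrict the origin of a dark matter condensate. At leading order, a closed, homogeneous and initially thermal dark sector with a weak quartic repulsion does not condense as a result of the expansion. If such a sector is found in a superfluid equilibrium state at late times, it was superfluid at all earlier times of equilibrium, and with a larger superfluid fraction. The formation of a condensate requires a different mechanism, such as the relaxation of an overpopulated non-thermal distribution \cite{SeTk97}, the exchange of entropy or charge with another sector, or the inhomogeneous dynamics of structure formation.

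\end{document}
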